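\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thrmA}{Theorem~1}
\newtheorem*{thrmB}{Theorem~2}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exam}[equation]{Example}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\inv{^{-1}}
\newcommand\ConjA{\mathbf{A}}
\newcommand\PP{\mathrm{P}}
\newcommand\QQ{\mathrm{Q}}
\newcommand\St{\mathrm{St}}
\newcommand\sm{\smallsetminus}
\newcommand\eps{\varepsilon}

\title[Multifraction reduction without padding]{Multifraction reduction without padding: Artin--Tits monoids that are locally FC or large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Dehornoy's Conjecture~$\ConjA$, the semi-convergence of multifraction reduction, for all Artin--Tits monoids of sufficiently large type. This removes the quadratic padding from a theorem of Dehornoy, Holt and Rees. The result holds in a wider class, which also contains type~FC and is closed under graph products, and in this class reduction detects membership in every standard parabolic subgroup.
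\end{abstract}

\maketitle

Dehornoy~\cite{Dit,Diu} attached to every Artin--Tits monoid a terminating rewrite system, called reduction, which acts on multifractions, that is, on formal alternating products $a_1a_2\inv a_3\cdots$ of elements of the monoid. His Conjecture~$\ConjA$ asserts that this system is \emph{semi-convergent}: a multifraction that represents~$1$ in the group can be reduced to one whose entries are all trivial. He proved this in type~FC. Dehornoy, Holt and Rees~\cite{DHR} obtained a weaker statement in sufficiently large type: a multifraction of word-length~$\ell$ representing~$1$ can be reduced to a trivial one once it has been \emph{padded} with $3\ell(\ell+2)/2$ trivial initial entries. They left open whether the padding is necessary.

Much has been learned about the word problem since then. Blasco-Garc\'ia, Cumplido, Holt, Morris-Wright and Rees~\cite{BCHMR} extended the rewriting method that underlies~\cite{DHR} to all diagrams with no subdiagram of type $\mathrm A_3$ or~$\mathrm B_3$. A recent preprint~\cite{OAI} solves the word problem and the parabolic membership problem for all Artin--Tits groups by means of a categorical action. These algorithms do not proceed by reduction of multifractions and, to our knowledge, Conjecture~$\ConjA$ has remained open outside type~FC, even in type~$\widetilde{\mathrm A}_2$.

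We show that no padding is needed, and we do so for a wider class of monoids. The neighbourhood of each generator splits into subsets that we call sectors (Definition~\ref{D:Sector}). We say that an Artin--Tits monoid is \emph{locally FC or large} if each of its sectors is of type~FC or of large type.

\begin{thrmA}
Reduction is semi-convergent for every Artin--Tits monoid that is locally FC or large. In particular, every Artin--Tits monoid of sufficiently large type satisfies Conjecture~$\ConjA$.
\end{thrmA}

Here \emph{sufficiently large} means that, whenever the three exponents attached to three generators are finite, either all or none of them are equal to~$2$. The class in Theorem~1 contains type~FC and is closed under graph products. It also contains irreducible examples that are covered by none of~\cite{Dit,DHR,BCHMR} (Example~\ref{X:Prism}). By~\cite[Prop.~1.14]{DHR}, all its members satisfy Property~$\mathrm H$, which was established for type~FC in~\cite{DG} and for sufficiently large type in~\cite{GR}.

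Theorem~1 is the case $I=\varnothing$ of the next statement, a counterpart for irreducible multifractions of the convexity theorem of Charney and Paris~\cite{CP} for geodesic words.

\begin{thrmB}
Let $M$ be an Artin--Tits monoid that is locally FC or large, and let $I$ be a set of standard generators. If a multifraction represents an element of the subgroup generated by~$I$, then every maximal sequence of reductions starting from it ends with a multifraction whose entries all lie in the submonoid generated by~$I$.
\end{thrmB}

The padding in~\cite{DHR} provides room for simulating another rewrite system. We instead study irreducible multifractions directly, using amalgamated products and van Kampen diagrams.

There are two sections. Section~\ref{S:Local} reduces Theorem~2 to a property of the sectors, called Property~$\QQ$, and verifies this property in type~FC. Section~\ref{S:Large} verifies it in large type, by a curvature argument.

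\section{Taut words and a local criterion}\label{S:Local}

Subsection~\ref{SS:Red} fixes the notation and lists the results that we quote. In Subsection~\ref{SS:Taut}, irreducibility is translated into a condition on words. Property~$\QQ$ is introduced in Subsection~\ref{SS:Q}, and the passage from the sectors to the whole monoid is made in Subsection~\ref{SS:Sectors}.

\subsection{Multifraction reduction}\label{SS:Red}

Let $S$ be a finite set, with exponents $m_{st}=m_{ts}$ in $\{2,3,\dots,\infty\}$ for $s\ne t$. The Artin--Tits monoid~$M$ and the Artin--Tits group~$A$ are generated by~$S$, subject to the relations $sts\cdots=tst\cdots$, with $m_{st}$ letters on each side, for $m_{st}<\infty$. The common value of the two sides is denoted by~$\Delta_{st}$. For $I\subseteq S$, we write $M_I$ and~$A_I$ for the submonoid and the subgroup generated by~$I$, and we abbreviate $I\sm\{z\}$ to $I\sm z$. Left divisibility in~$M$ is written~$\le$. The type is \emph{large} if no exponent equals~$2$. It is \emph{FC} if every subset of~$S$ whose exponents are all finite generates a finite Coxeter group.

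A \emph{multifraction} is a finite sequence $a_1/\cdots/a_n$ in~$M$; it represents the element $a_1a_2\inv a_3\cdots$ of~$A$. For $i$ even and $x\ne1$, the rule~$R_{i,x}$ applies if $a_{i+1}=xb_{i+1}$ for some~$b_{i+1}$ and if $x$ and~$a_i$ have a common right multiple. If their right lcm is $xb_i=a_ix'$, the rule replaces $a_{i-1},a_i,a_{i+1}$ with $a_{i-1}x',b_i,b_{i+1}$. For $i\ge3$ odd, the definition is the same with all products reversed. The rule~$R_{1,x}$ cancels a common right divisor~$x$ of $a_1$ and~$a_2$. A multifraction is \emph{irreducible} if no rule applies to it.

We use the following known facts.

\begin{itemize}
\item[(F1)] (Brieskorn--Saito~\cite{BS}.) The monoid~$M$ is cancellative and has left and right gcds, and two elements with a common multiple have an lcm. Each~$M_I$ is the Artin--Tits monoid on~$I$, and is closed under divisors and under those lcms that exist. If $m_{st}<\infty$, any two elements of~$M_{\{s,t\}}$ have common left and right multiples, and conjugation by~$\Delta_{st}$ permutes $\{s,t\}$. An element of~$M_{\{s,t\}}$ having $\Delta_{st}$ as a factor is divisible by both $s$ and~$t$, on either side.
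\item[(F2)] (Van der Lek~\cite{vdL}.) Each~$A_I$ is the Artin--Tits group on~$I$, and we have $A_I\cap A_J=A_{I\cap J}$.
\item[(F3)] (Michel~\cite[Prop.~2.1]{Mic}.) Among the left divisors of an element~$a$ of~$M$ that are lifts of reduced words of the Coxeter group, there is a greatest one~$\alpha(a)$, and $\alpha(ab)=\alpha(a\,\alpha(b))$. In particular, for $f,z\in S$, $b\in M$ and $j\ge1$, the relation $f\le bz^j$ implies $f\le bz$.
\item[(F4)] (Dehornoy~\cite{Dit}.) Reduction terminates and preserves the element represented. In type~FC, each element of~$A$ is represented by only one irreducible multifraction, up to trivial final entries \cite[Theorems~A and~B]{Dit}.
\end{itemize}

\subsection{Taut words}\label{SS:Taut}

A \emph{word in~$I$} is a word in the letters $s^{\pm1}$ with $s\in I$. It \emph{involves}~$s$ if it contains $s$ or~$s\inv$. We often use the same symbol for a word and for the element that it represents. The \emph{segments} of a word are its maximal nonempty factors whose letters all have the same sign, and a \emph{turn} is the position between two consecutive segments.

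\begin{defi}
Consider a turn between segments $b\inv$ and~$a$, in this order, with $a$ and~$b$ positive. It is \emph{prime} if no generator left-divides both $a$ and~$b$. It is \emph{blocked} if no generator that left-divides~$a$ has a common right multiple with~$b$. For a turn between $b$ and~$a\inv$, the definitions are the same with left and right exchanged. A word is \emph{taut} if its first turn, if any, is prime and all its other turns are blocked.
\end{defi}

A \emph{variant} of a word is obtained by applying defining relations, or their inverses, inside its segments. The \emph{mirror image} of a word is obtained by changing the sign of each letter; this induces an automorphism of~$A$ that preserves each~$A_I$.

\begin{lemm}\label{L:Taut}
{\rm(i)} A taut word is freely reduced, and its variants, its factors and its mirror image are taut.

{\rm(ii)} If $a_1/\cdots/a_n$ is irreducible and $w_i$ is a positive word representing~$a_i$, then $w_1w_2\inv w_3\cdots$ is taut. Conversely, the segments of a taut word that begins with a positive letter give the entries of an irreducible multifraction.
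\end{lemm}

\begin{proof}
(i) Blocked turns are prime, so a taut word is freely reduced. Both conditions depend only on the elements represented by the segments. They are preserved in the mirror image, because reversing words is an anti-automorphism of~$M$. In a factor, the two sides of each turn are replaced with divisors, and the side preceding the turn is unchanged except possibly at the first turn.

(ii) For $i\ge2$, some rule~$R_{i,x}$ applies if $a_i=1$ and $a_{i+1}\ne1$. So, after trivial final entries are deleted, only the first entry of an irreducible multifraction can be trivial. The rest is a restatement of the definitions, since a rule~$R_{i,x}$ applies for some $x\ne1$ if and only if one applies for some~$x$ in~$S$.
\end{proof}

\begin{defi}
We say that $M$ has \emph{Property~$\PP$} if, for every $I\subseteq S$, every taut word that represents an element of~$A_I$ is a word in~$I$.
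\end{defi}

It is enough to check this for the sets $I=S\sm z$. By~(F4) and Lemma~\ref{L:Taut}(ii), Property~$\PP$ implies the conclusion of Theorem~2.

\subsection{Property~$\QQ$}\label{SS:Q}

To pass through amalgamated products over~$\langle z\rangle$, we need to control the taut words that represent elements of $\langle z\rangle A_{S\sm z}$. Such a word may well end with~$z$: for $m_{zt}=3$, we have $t\inv z\inv tz=zt\inv$. The next property says that this example is typical.

\begin{defi}\label{D:Q}
For $z\in S$, a nonempty word is \emph{$z$-pointed} if all its variants end with the letter~$z$ and none begins with~$z^{\pm1}$. We say that $M$ has \emph{Property~$\QQ$} if, for every~$z$ and every $z$-pointed taut word~$u$ representing an element of $z^jA_{S\sm z}$, we have $j>0$ and
\begin{equation}\label{E:Q}
\begin{gathered}
u=b\inv a\text{ for some nonempty positive words $a$ and~$b$,}\\
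\text{and some generator left-divides both $a$ and~$bz$.}
\end{gathered}
\end{equation}
\end{defi}

\begin{lemm}\label{L:Shorten}
Assume that $vu$ is taut, $v$ is nonempty, and $u$ satisfies~\eqref{E:Q}. Then $vz^j$ is taut for every $j>0$.
\end{lemm}

\begin{proof}
Let $f$ be a generator that left-divides $a$ and~$bz$, and let $c\inv$ be the longest negative suffix of~$v$, possibly empty. The last turn of~$vu$ lies between $(bc)\inv$ and~$a$.

If this is the first turn, then $v=c\inv$. The relation $z\le c$ would give $f\le bc$, contradicting primality, so $c\inv z^j$ is taut.

Otherwise the turn is blocked. If $d$ were a common right multiple of $z$ and~$c$, then $bd$ would be one of $f$ and~$bc$. So there is no such~$d$. In particular $c$ is nonempty, and the last turn of~$vz^j$ is blocked. Its other turns are those of~$v$.
\end{proof}

\begin{lemm}\label{L:QP}
If Property~$\QQ$ holds for all words of length at most~$n$, then so does Property~$\PP$.
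\end{lemm}

\begin{proof}
Suppose that $w$ is taut, has length at most~$n$, involves~$z$ and lies in~$A_{S\sm z}$. As long as some variant of~$w$ ends with a letter other than~$z^{\pm1}$, pass to that variant and delete that letter. After taking the mirror image if necessary, we may thus assume that all variants of~$w$ end with~$z$. Choose a variant~$z^iu$ with $|i|$ maximal. By~(F2), $w$ is not a power of~$z$, so $u$ is nonempty, and hence $z$-pointed. It lies in $z^{-i}A_{S\sm z}$, so we have $i<0$ and \eqref{E:Q} holds. By Lemma~\ref{L:Shorten}, the word $z^iz^{-i}$ is taut, which is absurd.
\end{proof}

\begin{prop}\label{P:FC}
Every Artin--Tits monoid of type~FC has Property~$\QQ$.
\end{prop}

\begin{proof}
Put $J=S\sm z$ and fix $i\ge1$. The condition that all entries of index at least~$i$ lie in~$M_J$ is preserved by each rule~$R_{k,x}$. Indeed, $a_{k+1}$ is replaced with a divisor and, for $k\ge i$, the whole computation that produces $b_k$ and~$x'$ takes place in~$M_J$. By~(F4) and Lemma~\ref{L:Taut}(ii), we deduce:
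\begin{itemize}
\item[$(*_i)$] If $g$ is represented by a multifraction whose entries of index at least~$i$ lie in~$M_J$, then a taut word for~$g$ that begins with a positive letter involves~$z$ in its first $i-1$ segments only.
\end{itemize}
The hypothesis of~$(*_3)$ holds for all elements of~$z^jA_J$. That of~$(*_2)$ holds if $j\ge0$, and that of~$(*_1)$ holds if $j=0$.

Let $u$ be a $z$-pointed taut word in~$z^jA_J$. By~$(*_3)$, applied to~$u$ or to its mirror image, $u$ has at most two segments. So $u=b\inv a$ with $a$ and~$b$ positive and $b$ possibly empty. Suppose $j<0$. If $b$ is nonempty, the mirror image of~$u$ contradicts~$(*_2)$. If $b$ is empty, the positive word $z^{-j}a$ contradicts~$(*_1)$. Hence $j\ge0$.

Write $bz^j=dc$ and $a=da'$, where $d$ is the left gcd. The word $c\inv a'$ is taut and lies in~$A_J$. So $(*_1)$, applied to it or to its mirror image, gives $a'\in M_J$. As every positive word for~$a$ ends with~$z$, we obtain $a'=1$, that is, $a\le bz^j$. Now $b$ is nonempty because $u$ is not a power of~$z$, and $j>0$ because the turn of~$u$ is prime. By~(F3), the first letter of~$a$ left-divides~$bz$.
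\end{proof}

\subsection{From the sectors to the whole monoid}\label{SS:Sectors}

We now use the splittings of~$A$ over standard parabolic subgroups, in the spirit of~\cite{GP,DG}.

\begin{defi}\label{D:Sector}
For $z\in S$, let $\St(z)$ consist of~$z$ and all~$s$ with $m_{sz}<\infty$. Let $C(z)$ be the connected component of~$z$ in the graph on~$\St(z)$ whose edges are the pairs with $m_{st}\ne2$. A \emph{sector} at~$z$ is a set $\{z\}\cup L$, where $L$ is a connected component of the graph on $C(z)\sm z$ whose edges are the pairs with $m_{st}<\infty$. We say that $M$ is \emph{locally FC or large} if, for every sector~$B$ at every generator, $M_B$ is of type~FC or of large type.
\end{defi}

\begin{lemm}\label{L:Class}
Artin--Tits monoids of type~FC or of sufficiently large type are locally FC or large. So is every graph product of Artin--Tits monoids that are locally FC or large.
\end{lemm}

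\begin{proof}
Type~FC passes to subsets of~$S$. Suppose that $M$ is of sufficiently large type, and let $\{z\}\cup L$ be a sector at~$z$. Each edge of~$L$ forms with~$z$ a triangle with finite exponents, of which all or none are equal to~$2$. As $L$ is connected, either all finite exponents in the sector are equal to~$2$, and its type is~FC, or none is, and its type is large. Finally, in a graph product, $C(z)$ is the same as in the factor containing~$z$.
\end{proof}

\begin{exam}\label{X:Prism}
Take generators $s_1,s_2,s_3$ of type~$\widetilde{\mathrm A}_2$ and generators $t_1,t_2,t_3$ of type~$\mathrm A_3$, with $m_{s_it_i}=3$ and $m_{s_it_k}=\infty$ for $i\ne k$. The sectors are the two triples and the three pairs $\{s_i,t_i\}$. So this monoid is locally FC or large. It is neither of type~FC nor of sufficiently large type, and it has a subdiagram of type~$\mathrm A_3$.
\end{exam}

\begin{prop}\label{P:Local}
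If $M_B$ has Property~$\QQ$ for every sector~$B$, then $M$ has Property~$\PP$.
\end{prop}

\begin{proof}
Call a taut word \emph{$z$-bad} if it involves~$z$ and lies in~$A_{S\sm z}$. We exclude such words in three steps. Note that a word in~$I$ that is taut for~$M$ is taut for~$M_I$.

\smallskip\noindent\emph{Step 1: no word in~$C(z)$ is $z$-bad.}
The group~$A_{C(z)}$ is the amalgamated product over~$\langle z\rangle$ of the groups~$A_B$, where $B$ ranges over the sectors at~$z$. Its subgroup~$A_{C(z)\sm z}$ is the free product of the groups~$A_{B\sm z}$.

A $z$-bad word~$w$ in~$C(z)$ is not a power of~$z$. So we can write $w=w_1\cdots w_k$, where each~$w_i$ is a word in one sector at~$z$ and involves a generator other than~$z$, and where consecutive sectors are different. The number~$k$ is the same for all variants of~$w$, because each relation takes place in one sector and each of its sides involves a generator other than~$z$. Choose $w$ with $k$ minimal. As in the proof of Lemma~\ref{L:QP}, we may assume that all variants of~$w$ end with~$z$.

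The sectors have Property~$\PP$, by Lemma~\ref{L:QP}. Hence no~$w_i$ lies in~$\langle z\rangle$ and, by~(F2), we have $k\ge2$. So $w_1\cdots w_k$ is a reduced expression in the amalgamated product. By~(F2) again, $w$ lies in $A_{C(z)\sm z}$, and its normal form in this free product is another reduced expression in the amalgamated product. Comparing the last terms gives $w_k\in\langle z\rangle A_{B\sm z}$, where $B$ is the sector of~$w_k$.

After passing to a variant, write $w_k=z^iu$ with $|i|$ maximal. Then $u$ is $z$-pointed and lies in some coset $z^jA_{B\sm z}$. By Property~$\QQ$ and Lemma~\ref{L:Shorten}, we have $j>0$ and the word $w_1\cdots w_{k-1}z^iz^j$ is taut. It is $z$-bad, which contradicts the minimality of~$k$.

\smallskip\noindent\emph{Step 2: no word in~$\St(z)$ is $z$-bad.}
We have $M_{\St(z)}=M_{C(z)}\times M_{\St(z)\sm C(z)}$. Let $w$ be a $z$-bad word in~$\St(z)$, and let $w'$ be its projection, obtained by deleting the letters outside $C(z)^{\pm1}$. Consider a blocked turn of~$w$, say between $b\inv$ and~$a$, and let $a'$ and~$b'$ be the projections of $a$ and~$b$. A generator that left-divides~$a'$ left-divides~$a$. So it has no common right multiple with~$b$, and hence none with~$b'$. In particular, $b'$ is nonempty if $a'$ is.

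Thus the segments of~$w$ with a nonempty projection are consecutive. The turns between them remain prime or blocked, so $w'$ is taut. It is therefore $z$-bad, contrary to Step~1.

\smallskip\noindent\emph{Step 3: the general case.}
Let $w$ be a shortest word that is $z$-bad for some~$z$. It begins and ends with~$z^{\pm1}$ and, by Step~2, it is not a word in~$\St(z)$. Write $w=w_0v_1w_1\cdots v_kw_k$, with $k\ge1$, where the~$v_i$ are those maximal factors not involving~$z$ that are not words in~$\St(z)$. Each~$w_i$ is then a word in~$\St(z)$ that involves~$z$. By the minimality of~$w$, none of the $v_i$ and~$w_i$ lies in $A_{\St(z)\sm z}$. So we have a reduced expression of length at least~$3$ in
\[A=A_{\St(z)}*_{A_{\St(z)\sm z}}A_{S\sm z},\]
and $w$ cannot lie in~$A_{S\sm z}$.
\end{proof}

\section{Artin--Tits monoids of large type}\label{S:Large}

It remains to deal with the sectors of large type. We state the result in Subsection~\ref{SS:Result} and outline the argument in Subsection~\ref{SS:Strategy}. Subsections~\ref{SS:Two} and~\ref{SS:Diagram} prepare the proof, which is completed in Subsection~\ref{SS:Proof}.

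\subsection{The result}\label{SS:Result}

\begin{prop}\label{P:Main}
Every Artin--Tits monoid of large type has Property~$\QQ$.
\end{prop}

Both theorems follow from this. If $M$ is locally FC or large, then its sectors have Property~$\QQ$, by Propositions~\ref{P:FC} and~\ref{P:Main}. So $M$ has Property~$\PP$ by Proposition~\ref{P:Local}, and this gives Theorem~2. The case $I=\varnothing$, together with Lemma~\ref{L:Class}, gives Theorem~1.

\subsection{Strategy for the proof of Proposition~\ref{P:Main}}\label{SS:Strategy}

Following Appel and Schupp~\cite{AS}, we use van Kampen diagrams whose faces carry arbitrary two-generator relations. We give each corner a right angle or a straight angle. The choice depends on the orientation of the edges: a corner at which the sign changes is always straight. This makes the diagram nonpositively curved away from its boundary.

Along a taut boundary word, only a face that passes around a turn can have positive curvature, and it has at most two units. We send at most one unit to the left and one to the right. Each unit travels along the boundary until it meets negative curvature, much as a letter travels along a critical sequence of Holt and Rees~\cite{HR}. The fact that the turns are blocked prevents the units moving to the left from reaching the previous turn. In the end, too little curvature is left for the combinatorial Gauss--Bonnet formula to hold.

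\subsection{Technical results for two generators}\label{SS:Two}

In this subsection, all words are in two generators $s,t$ with $3\le m=m_{st}<\infty$, and $\Delta=\Delta_{st}$.

Two consecutive letters of a freely reduced word form a \emph{bend} if they are different and have the same sign, and a \emph{cusp} if they have opposite signs. A \emph{syllable} is a maximal factor that is a power of one letter, so consecutive syllables meet in a bend or in a cusp. A \emph{run} is a maximal factor in which any two consecutive letters form a bend, and it is \emph{long} if its length is at least~$m$. A freely reduced word is \emph{lean} if it has no long run. We write $\beta(w)$ for the number of bends of~$w$ and $\eps(w)$ for its exponent sum.

The importance of runs is familiar from the description of geodesics by Mairesse and Math\'eus~\cite{MM}. To keep track of them, we work modulo~$\Delta$, as in~\cite{Bes}. Let $\Gamma$ be the quotient of the Cayley graph of~$A_{\{s,t\}}$ by right multiplication by~$\langle\Delta\rangle$. Words are read as paths in the directed graph~$\Gamma$, starting from the image of~$1$. Each edge of the Cayley graph lies on exactly one directed line labelled $\cdots stst\cdots$. The image of such a line is a directed cycle of length~$m$, which we call a \emph{polygon}. It is embedded, because $\eps$ is well defined modulo~$m$ on vertices. So each edge of~$\Gamma$ lies in one polygon and each vertex in two, and the runs of a freely reduced path are its maximal subpaths that stay in one polygon.

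A word that gives a closed path equals a power of~$\Delta$ in the group. It is therefore freely equal to a product of conjugates of the two positive words for~$\Delta$ and of their inverses. So filling each polygon with a disc gives a simply connected complex. This complex deformation retracts onto the incidence graph of vertices and polygons, which is thus a tree.

For vertices $x,y$ of~$\Gamma$, let $x=x_0,C_1,x_1,\dots,C_k,x_k=y$ be the geodesic in this tree. Let $l_i$ be the length of the directed arc of~$C_i$ from~$x_{i-1}$ to~$x_i$, and put $l=l_1+\dots+l_k$. We record three consequences.
\begin{itemize}
\item[(T1)] A lean path from~$x$ to~$y$ does not backtrack in the tree. So it has $k$~runs, and the $i$th run goes from~$x_{i-1}$ to~$x_i$ in~$C_i$, being positive of length~$l_i$ or negative of length $m-l_i$. Its exponent sum is $l-m\nu$, where $\nu$ is the number of negative runs. In particular, a nonempty freely reduced closed path has a long run.
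\item[(T2)] A positive path from~$x$ to~$y$ has exponent sum at least~$l$, with equality only if it is lean. Indeed, deleting full circuits of polygons makes it lean.
\item[(T3)] If $x\ne y$, a path from~$x$ to~$y$ whose first edge is not in~$C_1$ begins with a nonempty closed path, lying in polygons that $x$ separates from~$y$ in the tree. The symmetric statement holds at the other end.
\end{itemize}

The first lemma plays the role that the bound of $2m$~syllables plays in~\cite{AS}.

\begin{lemm}\label{L:Rect}
A nonempty cyclically reduced word that represents~$1$, read cyclically, has long runs in two different segments.
\end{lemm}

\begin{proof}
Both signs occur, since the exponent sum is zero. By~(T1), some segment~$p$ has a long run, and we may assume that $p$ is positive. Write the cyclic word as~$pq\inv$. Then $p$ and~$q$ have the same endpoints, and $\eps(q)=\eps(p)>l$ by~(T2). By~(T1), $q$ is not lean.
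\end{proof}

Now let $p$ and~$q$ be nonempty words that represent the same element, with $pq\inv$ cyclically reduced. We say that the left end of the pair $(p,q)$ is
\begin{itemize}
\item a \emph{cusp} if the first letters of $p$ and~$q$ have the same sign;
\item \emph{bent} if $q$ has at least two syllables and the first two meet in a bend;
\item \emph{open} if $q$ has at least two syllables, the first two meet in a cusp, and $e\inv p$ begins with a long run, where $e$ is the first letter of~$q$.
\end{itemize}
The same terms are defined for the right end by considering $(p\inv,q\inv)$. Note that an open end is not a cusp.

\begin{lemm}\label{L:Face}
In this situation, assume that $p$ has at most one turn. Assume also that $p$ is lean whenever it has a turn or one of the ends is a cusp.

{\rm(i)} If $\beta(q)\le1$, then $p$ has a turn, neither end is a cusp, and at least $2-\beta(q)$ ends are open.

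{\rm(ii)} If both ends are cusps, then $\beta(q)\ge4$.

{\rm(iii)} Suppose that one end is bent, and that either this end is a cusp or $p$ has no turn. Then $\beta(q)\ge2$ and, if $\beta(q)=2$, the other end is open.
\end{lemm}

\begin{proof}
Let $p$ and~$q$ go from~$x$ to~$y$. They have different first letters and different last letters. We begin with three observations.

(a) \emph{If $p$ has no turn, then $q$ is not lean.} Say $p$ is positive. If $q$ were lean, we would have $\eps(q)\le l\le\eps(p)$. Equality would force both words to be lean and positive, hence equal by~(T1).

(b) \emph{If an end is a cusp, then $q$ has a closed subpath at this end, and this subpath contains a long run.} Indeed, $p$ is lean, so $x\ne y$ and its first edge lies in~$C_1$. A different first letter of the same sign gives an edge outside~$C_1$, and (T3) and~(T1) apply. The right end is symmetric.

(c) \emph{Suppose that $p$ is lean and that some prefix~$q'$ of~$q$ is a lean path from~$x$ to~$y$. Then the left end is not a cusp, and it is open if the first two syllables of~$q$ meet in a cusp.} Indeed, by~(T1), the first runs of $p$ and~$q'$ are the two arcs of~$C_1$ from~$x$ to~$x_1$, so they have opposite signs. If the first two syllables of~$q$ meet in a cusp, then the first run of~$q'$ is the single letter~$e$, and $e\inv p$ begins with a full circuit of~$C_1$.

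(i) A long run has at least two bends, so $q$ is lean. By~(a), $p$ has a turn, and hence is lean. By~(c), applied at both ends, neither end is a cusp. So the first and last letters of~$q$ have opposite signs, and $q$ contains a cusp. If $\beta(q)=0$, the first and the last changes of syllable in~$q$ are both cusps. If $\beta(q)=1$, at least one of them is. We conclude by~(c).

(ii) The two closed subpaths given by~(b) have no common edge, by~(T3), and each of them contains at least two bends.

(iii) Say the right end is bent. We have $\beta(q)\ge2$ by~(i); suppose $\beta(q)=2$. By (a) or~(b), $q$ has a long run~$\gamma$. So $m=3$, the run~$\gamma$ has length~$3$, and $q$ has no bend outside~$\gamma$. As the right end is bent, the last letter of~$q$ has the sign of~$\gamma$.

Deleting the closed subpath~$\gamma$ from~$q$ and reducing freely leaves a path with at most one bend, hence a lean path. Therefore $\eps(q)\le l+\eps(\gamma)$. We may assume that $p$ ends with a positive letter. If $p$ has no turn, then $\eps(q)\ge l$, so $\gamma$ is positive and the right end is a cusp. If $p$ has a turn, the right end is a cusp by hypothesis, so again $\gamma$ is positive.

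In both cases $p$ is lean, and (b) gives $q=q'c$, where $c$ is closed and contains~$\gamma$, and $q'$ has no bend. By~(c), the first letters of $p$ and~$q$ have opposite signs, and it suffices to show that the first two syllables of~$q$ meet in a cusp. If $p$ has no turn, this holds because $q$ begins with a negative letter while its bends are positive. If $p$ has a turn, then $q'$ begins with a positive letter. Deleting $\gamma$ from~$c$ and reducing leaves a lean closed path, which is empty, so $\eps(c)=3$ and $\eps(q')<\eps(p)\le l$. Thus $q'$ also contains a negative letter. The first two syllables of~$q$ therefore meet inside~$q'$, where there is no bend.
\end{proof}

\subsection{A minimal diagram}\label{SS:Diagram}

From now on, $M$ is of large type, and we suppose that Property~$\QQ$ fails. Let $u$ be a counterexample of minimal length, over all choices of $z$ and~$j$. So $u$ is taut and $z$-pointed, and it lies in~$z^jA_J$, where $J=S\sm z$. Its variants are also counterexamples.

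By Lemma~\ref{L:QP}, Property~$\PP$ holds for the words shorter than~$u$. This gives:
\begin{equation}\label{E:Ind}
\begin{gathered}
\text{A proper factor of~$u$ that lies in~$A_I$ is a word in~$I$.}\\
\text{If $z\in I$, the same is true of~$u$ itself.}
\end{gathered}
\end{equation}
For the second assertion, delete the last letter of~$u$. Moreover, $u$ involves at least three generators. This follows from~(F2) and Proposition~\ref{P:FC}, since an Artin--Tits monoid with at most two generators is of type~FC.

We present~$A$ by taking as relators, for each pair $\{s,t\}$ with $m_{st}<\infty$, all nonempty cyclically reduced words in $\{s,t\}$ that represent~$1$ in~$A_{\{s,t\}}$. By Lemma~\ref{L:Rect}, each relator has at least four bends when read cyclically, and so it determines the pair $\{s,t\}$, called its \emph{type}. We refer to~\cite[Chapter~V]{LS} for van Kampen diagrams.

Choose a variant of~$u$, still denoted by~$u$, a word~$h$ in~$J$, and a van Kampen diagram~$D$ with boundary label $uh\inv z^{-j}$. Make the choice so as to minimise first the number of faces, then the sum of their perimeters, and then the length of~$h$. Let $U$ be the boundary path labelled~$u$, going from~$V_0$ to~$V_1$. The rest of the boundary consists of a path labelled~$z^j$ from~$V_0$ to a vertex~$O$, and a path~$H$ labelled~$h$ from~$O$ to~$V_1$.

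\begin{lemm}\label{L:Diagram}
{\rm(i)} The diagram~$D$ and each of its faces are bounded by simple closed paths.

{\rm(ii)} At a vertex of degree~$2$ that is not on~$U$ and is different from~$O$, the two edges form a path labelled by the square of a letter.

{\rm(iii)} No face contains both $V_0$ and~$V_1$. A face that meets~$U$ does so in a single vertex or in a subpath.
\end{lemm}

\begin{proof}
If $m_{st}<\infty$, a subdiagram whose boundary label is a word in $\{s,t\}$ has at most one face. Indeed, by~(F2), it could be replaced with a diagram having at most one face. A face with a non-simple boundary would surround another face, since its label is cyclically reduced; together with everything it surrounds, it would form such a subdiagram. So faces have simple boundaries. For the same reason, two faces of the same type have no common edge.

(i) Suppose that the boundary path of~$D$ passes twice through one vertex. If both passages are on~$H$, we can cut off the subdiagram between them, contrary to minimality. Otherwise, one of the following holds:
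\begin{itemize}
\item a nonempty factor of~$u$ represents~$1$;
\item a nonempty prefix of~$u$ lies in~$\langle z\rangle$;
\item a nonempty proper suffix of~$u$ lies in~$A_J$;
\item a nontrivial power of~$z$ lies in~$A_J$.
\end{itemize}
As $u$ ends with~$z$ and does not begin with~$z^{\pm1}$, the first three cases are excluded by~\eqref{E:Ind}. The last is excluded by~(F2).

(ii) The two edges belong to a face, so they form a freely reduced path. Suppose that they involve different generators. If the vertex is interior, its two faces have the same type and a common edge. If it is on the boundary, then it is an inner vertex of~$H$, and the type of its face is contained in~$J$. We can then delete this face and reroute~$H$ around it. Both cases contradict minimality.

(iii) Let $F$ be a face of type $\{s,t\}$ containing two distinct vertices of~$U$. They cut the boundary of~$F$ into two sides, one of which is nearer to the subpath~$U'$ of~$U$ that joins them.

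If $U'=U$, then $u\in A_{\{s,t\}}$. As $u$ involves at least three generators, \eqref{E:Ind} gives $\{s,t\}\subseteq J$, whence $j=0$. We can then take the nearer side of~$F$ for~$H$ and discard~$F$, contrary to minimality.

So $U'\ne U$ and, by~\eqref{E:Ind}, the label of~$U'$ is a word in $\{s,t\}$. The subdiagram bounded by~$U'$ and the farther side of~$F$ thus has no face other than~$F$. Hence $U'$ is the nearer side of~$F$.
\end{proof}

A \emph{boundary face} is a face~$F$ that contains an edge of~$U$. Its \emph{arc} is $F\cap U$, and its \emph{inner path} is the rest of its boundary. We orient both in the direction of~$U$, from the \emph{left end} to the \emph{right end} of~$F$, and denote their labels by $p_F$ and~$q_F$. The arcs subdivide~$U$, and an inner path meets~$U$ only at its ends. We identify the turns of~$u$ with the corresponding vertices of~$U$.

\begin{lemm}\label{L:Arc}
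For each boundary face~$F$, the pair $(p_F,q_F)$ satisfies the hypotheses of Lemma~\ref{L:Face}. If the left end of~$F$ is a turn of~$u$, then $p_F$ has no turn.
\end{lemm}

\begin{proof}
Let $\{s,t\}$ be the type of~$F$. Suppose that $p_F$ has two turns, or that it starts at a turn and has another. Then a whole segment of~$u$ other than the first, together with the next letter, is a word in $\{s,t\}$. By~(F1), the turn following this segment is not blocked, contrary to tautness.

If $p_F$ has a turn, this turn is prime, so $p_F$ is lean by~(F1). Finally, suppose that $p_F$ has no turn and is not lean, and that, say, the left end is a cusp. By~(F1), some variant of~$p_F$ begins with the first letter of~$q_F$. We substitute it for~$p_F$, which replaces $u$ with a variant, and then reduce the label of~$F$ cyclically. This removes~$F$ or decreases its perimeter, contrary to minimality.
\end{proof}

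\subsection{Proof of Proposition~\ref{P:Main}}\label{SS:Proof}

We keep the notation of Subsection~\ref{SS:Diagram} and derive a contradiction.

\smallskip\noindent\textbf{Angles and charges.}
Each corner of a face lies between two consecutive letters of its label, so it may be a bend or a cusp. It is a cusp exactly when its two edges both point towards its vertex or both point away from it. We measure angles in right angles, and assign them as follows.
\begin{itemize}
\item In a boundary face, every bend has angle~$1$.
\item In any other face, we use Lemma~\ref{L:Rect} to choose two bends in each of two different segments, and these four bends have angle~$1$.
\item All remaining corners have angle~$2$.
\end{itemize}
We also regard the outside of~$D$ as a region, with angle~$2$ at each boundary vertex not on~$U$. For a vertex~$Z$ not on~$U$, let $\theta(Z)$ be the sum of the angles of all regions at~$Z$. A corner of a face at a vertex of~$U$ is a \emph{middle corner} if neither of its edges is in~$U$.

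The \emph{charge} of a boundary face~$F$ is $2-\beta(q_F)$. The charge of a middle corner is minus its angle, and the charge of a vertex~$Z$ not on~$U$ is $4-\theta(Z)$.

\begin{lemm}\label{L:GB}
The sum of all charges is~$2$.
\end{lemm}

\begin{proof}
Let $\sigma(V)$ be the sum of the angles of the faces at a vertex~$V$, and let $r(F)$ be the number of corners of angle~$1$ in a face~$F$. Euler's formula for the disc~$D$, in its Gauss--Bonnet form \cite[Theorem~4.6]{MW}, reads
\[\sum_{V\notin\partial D}\bigl(4-\sigma(V)\bigr)+\sum_{V\in\partial D}\bigl(2-\sigma(V)\bigr)+\sum_F\bigl(4-r(F)\bigr)=4.\]
A vertex not on~$U$ contributes its charge, and a face that is not a boundary face contributes~$0$.

We distribute the contributions of the vertices of~$U$. An inner vertex of an arc contributes $1$ if it is a bend and $0$ otherwise, and we assign this to the face of the arc. At each end of an arc, we assign to the face $1$ minus its angle, that is, $0$ for a bend and $-1$ otherwise. What remains is the charges of the middle corners, plus one unit at each of $V_0$ and~$V_1$. If a boundary face~$F$ has $n$ bends on its arc, ends included, then its total is $4-r(F)+n-2=2-\beta(q_F)$.
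\end{proof}

\noindent\textbf{Moving the charges.}
Suppose that the left end~$P$ of a boundary face~$F$ is open and that $p_F$ begins with a negative letter. Then the first letter~$e$ of~$q_F$ is positive. Consider the segment of~$u$ containing the first letter of~$p_F$, and let $c\inv$ be the part of this segment that precedes~$P$, possibly empty. We say that the end is \emph{guarded} if this segment is the first one, or if $e$ and~$c$ have no common right multiple. When $p_F$ begins with a positive letter, we apply this definition to the mirror image. A guarded end is never a turn of~$u$, since at a turn $c$ is empty and the segment is not the first.

An end of a boundary face is \emph{active} if it is an open right end or an open and guarded left end. From an active end~$P$ of~$F$, follow the inner path of~$F$ up to the first subsequent vertex~$Z$ that has degree at least~$3$ or is equal to~$O$. We call the path from~$P$ to~$Z$ a \emph{spoke}. By Lemma~\ref{L:Diagram}(ii), $Z$ is reached no later than the first change of syllable, and this change is a cusp because the end is open. So $Z$ is not on~$U$, the spoke is labelled by a power of one letter, and $F$ has angle~$2$ at~$Z$.

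Let $G$ be the region on the other side of the spoke. For each active end, the face~$F$ sends one unit of charge:
\begin{itemize}
\item[(R1)] to~$Z$, if $G$ has angle~$2$ at~$Z$;
\item[(R2)] to the corner of~$G$ at~$P$, if $G$ has angle~$1$ at~$Z$ and that corner is a middle corner;
\item[(R3)] to~$G$, in the remaining case.
\end{itemize}
In case~(R3), $G$ is a boundary face, $P$ has degree~$3$, and $P$ is a bent end of~$G$. We say that $G$ \emph{receives} at this end.

We shall use the following parity remark. Among three edges at a vertex, the number of pairs that point both inwards or both outwards is odd. Thus:
\begin{equation}\label{E:Parity}
\begin{gathered}
\text{If two arcs meet at a vertex~$P$ of degree~$3$, and one of the two corners at~$P$}\\
\text{is not a cusp, then the other is a cusp if and only if $P$ is not a turn of~$u$.}
\end{gathered}
\end{equation}

\begin{lemm}\label{L:Faces}
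After the transfers, every boundary face has charge at most~$0$.
\end{lemm}

\begin{proof}
Let $F$ be a boundary face of type $\{s,t\}$, and write $p,q$ for $p_F,q_F$. We first prove two claims.

\emph{Claim 1: if $F$ receives at its right end, then $p$ has no turn, and neither end of~$F$ is a turn of~$u$.} The left end of the next boundary face is guarded, and its letter~$e$ labels an edge of~$F$. If the segment concerned is the first one, it contains~$p$ and the following letter. Otherwise, by~(F1), the part of that segment preceding the right end of~$F$ is not a word in $\{s,t\}$, so $p$ is a proper suffix of it. The claim follows in both cases.

\emph{Claim 2: if the left end of~$F$ is open, and either $p$ has a turn or $F$ receives at its right end, then the left end is guarded.} Up to taking mirror images, the first segment of~$p$ is a negative word~$b\inv$. Let $e$ and~$c$ be as in the definition, and suppose that the end is not guarded. Then we are not in the first segment of~$u$, and $be$ and~$bc$ have a common right multiple. Since the end is open, $be$ has $\Delta_{st}$ as a factor. So each of $s$ and~$t$ has a common right multiple with~$bc$. If $p$ has a turn, this contradicts the fact that the turn is blocked in~$u$. If $F$ receives at its right end, then $p=b\inv$ by Claim~1, and it contradicts the fact that the left end of the next face is guarded. This proves Claim~2.

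Suppose that $F$ receives nothing. If $\beta(q)\ge2$, there is nothing to prove. Otherwise, by Lemma~\ref{L:Face}(i) and Claim~2, $F$ has at least $2-\beta(q)$ active ends.

Suppose that $F$ receives at both ends. By Claim~1 and~\eqref{E:Parity}, both ends are cusps. So $\beta(q)\ge4$ by Lemma~\ref{L:Face}(ii), and the initial charge is at most~$-2$.

Suppose finally that $F$ receives at exactly one end, which is then bent. By~\eqref{E:Parity}, this end is a cusp unless it is a turn of~$u$. In the latter case it is the left end, by Claim~1, and $p$ has no turn, by Lemma~\ref{L:Arc}. So Lemma~\ref{L:Face}(iii) applies. Either the initial charge is at most~$-1$, or it is~$0$ and the other end is open. In the second case the other end is active, by Claim~2 if it is the left end, and $F$ passes on one unit.
\end{proof}

\begin{lemm}\label{L:Corners}
After the transfers, every middle corner has charge at most~$0$.
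\end{lemm}

\begin{proof}
A middle corner receives at most one unit across each of its two edges. So we need only exclude that a middle corner of angle~$1$, say of a face~$G$ at a vertex~$P$, receives two units. By Lemma~\ref{L:Diagram}, $G$ meets~$U$ only at~$P$, so it is not a boundary face. It has angle~$1$ at~$P$ and at the far ends of two spokes. These three corners are distinct, as a relator has more than two syllables. They are bends joined by powers of single letters, so they lie in one segment of the label of~$G$. But no segment contains more than two of the chosen bends.
\end{proof}

\begin{lemm}\label{L:Vertices}
After the transfers, a vertex~$Z$ not on~$U$ has charge at most~$0$ if $Z\ne O$, and at most~$1$ if $Z=O$.
\end{lemm}

\begin{proof}
No spoke comes from two active ends. Indeed, neither of them would be a cusp, so their common vertex would be a turn of~$u$ by~\eqref{E:Parity}, whereas one of them is guarded.

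Let $Z$ have degree~$d$ and receive $n$~units. These arrive along $n$ different edges, and both corners adjacent to such an edge have angle~$2$. The final charge of~$Z$ is $4-\theta(Z)+n$.

Suppose $d=2$. If $Z\ne O$, then $n=0$ and $\theta(Z)=4$, by Lemma~\ref{L:Diagram}(ii). If $Z=O$, then $\theta(Z)\ge3$, and $\theta(Z)=4$ when $n\ge1$. Moreover $n=2$ is impossible, for the two spokes would start at $V_0$ and~$V_1$ and belong to the same face. So the charge is at most~$1$.

Suppose $d\ge3$. If $n=0$, then $\theta(Z)\ge4$, because for $d=3$ two of the edges point the same way and the corner between them has angle~$2$. If $0<n<d$, then at least $n+1$ corners have angle~$2$, so $\theta(Z)\ge d+n+1\ge n+4$. If $n=d\ge4$, then $\theta(Z)=2d\ge n+4$.

It remains to exclude $n=d=3$. At least two of the three regions at~$Z$ are then faces. Each of these faces contains two spokes, whose ends on~$U$ are distinct because a relator has more than two syllables. By Lemma~\ref{L:Diagram}(iii), it is a boundary face whose inner path consists of these two spokes. This path has no bend, since the angle at~$Z$ is~$2$. By Lemma~\ref{L:Face}(i), the arc of each of the two faces has a turn, and none of their ends is a cusp. The two faces share a spoke, whose end on~$U$ is a turn of~$u$ by~\eqref{E:Parity}. This vertex is the left end of one of them, which contradicts Lemma~\ref{L:Arc}.
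\end{proof}

By Lemmas~\ref{L:Faces}, \ref{L:Corners} and~\ref{L:Vertices}, the total charge after the transfers is at most~$1$. The transfers do not change the total, which is~$2$ by Lemma~\ref{L:GB}. This contradiction proves Proposition~\ref{P:Main}, and with it Theorems~1 and~2. \hfill$\square$

\medskip
Conjecture~$\ConjA$ for arbitrary Artin--Tits monoids is not settled here. By Proposition~\ref{P:Local}, each new type for which Property~$\QQ$ is established enlarges the class in Theorem~1. The smallest cases that we do not cover have three generators, finite exponents, one commuting pair and an infinite Coxeter group, such as $\widetilde{\mathrm C}_2$ and~$\widetilde{\mathrm G}_2$. A commutation relator has only two bends, so Lemma~\ref{L:Rect} fails for it, and these cases would require a different choice of angles.

\end{document}
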